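\documentclass[12pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\Alg}[1]{\mathrm{Alg}(#1)}
\newcommand{\Op}[1]{\mathrm{Op}(#1)}

\begin{document}

\title{A short proof of the Morita theorem for nest algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Eleftherakis showed that three conditions on a pair of nests coincide: order isomorphism, weak$-*$ Morita equivalence of the nest algebras, and strong Morita equivalence of their ideals of compact operators. We give a short proof, for arbitrary Hilbert spaces and with the same equivalence bimodules. The approximate identity on which the theorem rests is given by one formula, $(T(I+T)^{-1})^2$, where $T$ is a triangular truncation of a positive finite rank operator. The Erdos density theorem is obtained along the way.
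\end{abstract}

\maketitle

\section{Introduction}

Morita equivalence entered the theory of operator algebras with Rieffel's work on the selfadjoint case \cite{rief}. Two of its non-selfadjoint versions concern us here: the strong Morita equivalence of Blecher, Muhly and Paulsen \cite{bmp}, and the weak$-*$ Morita equivalence of Blecher and Kashyap \cite{bk}.

It was observed in \cite[section 3]{bk} that, by Davidson's similarity theorem, similar separably acting nest algebras are weakly$-*$ Morita equivalent. Eleftherakis \cite[Theorem 2.9]{ele} then settled the general case. Two nests are isomorphic exactly when their algebras $A, B$ are weakly$-*$ Morita equivalent, and exactly when the compact parts $A_0, B_0$ are strongly Morita equivalent. The theorem is used in \cite{ele2} and \cite{pap}, but the original proof is the only one we know of.

Most of the work in that proof goes into approximating the identity by products of contractive rows and columns over two bimodules attached to the nest isomorphism. The Hilbert space is split into an atomic and a continuous part, and the latter is split into cyclic subspaces by Zorn's lemma. On each of these, the shifts from the proof of the Erdos density theorem (\cite{erd}, \cite[Lemma 3.9]{dav}) are factored approximately, and the resulting nets are then put together. The two Morita equivalences are linked by identifying $A$ with $A_0^{**}$.

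In section 2 we replace this construction by a formula. Given a positive finite rank operator $h$, we truncate it along a finite subnest to get $T\in A$ with
$$(I+T)^*(I+T)\geq T^*T+h.$$
This inequality says both that $c=T(I+T)^{-1}$ is a contraction and that $c^*$ is close to the identity where $h$ is large. Moreover $c^2$ is exactly a product of the required kind. There is no decomposition of the space into atomic and cyclic parts, and there are no iterated limits.

In section 3 we deduce the theorem, with one argument for the norm and $w^*$ topologies. For the converse we note that a nest is the ordered set of right annihilators of ideals, in $A_0$ as well as in $A$, and that Morita equivalence preserves this set. We do not use second duals, the Erdos density theorem, the similarity theorem or any result of \cite{ele}.

Several ingredients are borrowed. The bimodules, the plan of factoring an approximate identity, and the device of passing a rank one operator through a unit vector in an interval of the second nest come from \cite{ele}. Recovering a triangular operator from its real part by truncation is classical \cite{gk}, and Lemma \ref{part} is the finite rank case of a familiar fact about compact operators and nests \cite{dav}. For accretive $T$, the map $T\mapsto T(I+T)^{-1}$ is the $\mathfrak F$-transform, which Blecher and Read use to study approximate identities \cite[section 2.2]{br}. The proof of Theorem \ref{tensor} is the standard one (\cite{bmp}, \cite[Theorem 3.3]{bk}), and Lemma \ref{ideals} is the usual correspondence of ideals in Morita theory. We prove both to keep the paper self-contained. Our contribution is Lemma \ref{key}, together with the use of annihilators for the converse.

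\bigskip

We now fix our terminology; \cite{bm} and \cite{dav} are general references. A \textbf{nest} $\cl N$ on a Hilbert space $H$ is a chain of projections which contains $0$ and $I$ and is closed under arbitrary infima and suprema. Its \textbf{nest algebra} $\Alg{\cl N}$ consists of the $a\in B(H)$ with $N^\bot aN=0$ for all $N\in \cl N$. The closed invariant subspaces of $\Alg{\cl N}$ are precisely the ranges of the members of $\cl N$ \cite{dav}. If $M<N$ in $\cl N$ and no member of $\cl N$ lies strictly between them, $N-M$ is an \textbf{atom}. A \textbf{nest isomorphism} is an order preserving bijection $\theta:\cl N_1\rightarrow \cl N_2$ of nests. If these act on $H_1, H_2$, we put
$$\Op{\theta}=\{x\in B(H_1,H_2): \theta(N)^\bot xN=0 \text{ for all } N\in \cl N_1\}.$$
For a space $Z$ of operators, $Z_0$ is the set of its compact elements. We write $\omega\otimes e^*$ for the operator $\xi\mapsto \langle \xi,e\rangle\omega$, and SOT for the strong operator topology.

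An \textbf{operator module} is an operator space with a completely contractive module action. A \textbf{dual operator module} is in addition a dual operator space, and the action is separately $w^*$-continuous. We need only the basic properties of the balanced Haagerup tensor product $V\otimes^h_DU$ of operator bimodules (\cite[3.4]{bm}, \cite[Lemma 2.4]{bmp}). It is an operator bimodule. The canonical bilinear map into it is completely contractive, and the elementary tensors span a dense subspace. Every completely bounded $D$-balanced bilinear map on $V\times U$ induces a linear map on it with the same cb norm. The normal version $V\otimes^{\sigma h}_DU$ has the same properties for dual operator bimodules, with $w^*$-density, separately $w^*$-continuous bilinear maps and $w^*$-continuous linear maps (\cite[section 2]{elepaul}, \cite[section 2]{bk}).

\begin{definition}\label{morita} Two operator algebras $C, D$ are \textbf{strongly Morita equivalent} \cite{bmp} if
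$$C\cong V\otimes^h_DU,\qquad D\cong U\otimes^h_CV$$
for some operator $C-D$ bimodule $V$ and operator $D-C$ bimodule $U$. Here $\cong$ denotes a surjective completely isometric bimodule map. Two dual operator algebras are \textbf{weakly$-*$ Morita equivalent} \cite{bk} if the same holds with dual operator bimodules, with $\otimes^{\sigma h}$ in place of $\otimes^h$, and with $w^*$-bicontinuous isomorphisms.
\end{definition}

\section{A density theorem for nest algebras}

Throughout, $\cl N_1, \cl N_2$ are nests on Hilbert spaces $H_1, H_2$ of any dimension, $A=\Alg{\cl N_1}$ and $B=\Alg{\cl N_2}$. In this section $\theta:\cl N_1\rightarrow \cl N_2$ is a nest isomorphism, $X=\Op{\theta}$ and $Y=\Op{\theta^{-1}}$. These spaces are $w^*$-closed, and the definitions give
$$BXA\subset X,\quad AYB\subset Y,\quad YX\subset A,\quad XY\subset B.$$

\begin{lemma}\label{part} Let $h\in B(H_1)$ be positive and of finite rank. There are $0=N_0<N_1<\dots<N_n=I$ in $\cl N_1$ such that each $E_k=N_k-N_{k-1}$ is an atom or satisfies $\|E_khE_k\|\leq 1$.
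\end{lemma}
\textbf{Proof} The function $t(N)=\mathrm{tr}(hN)$ is increasing, bounded and SOT continuous on $\cl N_1$. So $\cl N_1$ is covered by finitely many nonempty sets $\{N: j\leq t(N)\leq j+1\}$, $j\in\mathbb Z$, each of which contains its infimum and its supremum. Let $N_0<\dots<N_n$ list all these infima and suprema; they include $0$ and $I$.

If $E_k$ is not an atom, one of the sets contains an $N$ with $N_{k-1}<N<N_k$. The infimum of that set is at most $N_{k-1}$ and its supremum is at least $N_k$. Hence $\|E_khE_k\|\leq t(N_k)-t(N_{k-1})\leq 1$. $\qquad \Box$

\begin{lemma}\label{key} Let $P\in B(H_1)$ be a finite rank projection and $m$ a positive integer. There is a contraction $c\in A$ such that
$$\|P(I-c)\|\leq m^{-1/2}\qquad\text{and}\qquad c^2=yx,$$
where $y$ is a finite contractive row over $Y_0$ and $x$ is a finite contractive column over $X_0$.
\end{lemma}
\textbf{Proof} Apply Lemma \ref{part} to $h=mP$ and define the finite rank operator
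$$T=\sum_{j<k}E_jhE_k+\sum_{E_k\text{ an atom}}E_khE_k.$$
For $N\in \cl N_1$ we have
\begin{equation}\label{tri} E_kTN=0\ \text{ if } N<N_k,\qquad N^\bot TE_k=0\ \text{ if } N>N_{k-1}.
\end{equation}
Indeed, $N<N_k$ gives $E_lN=0$ for $l>k$, and also for $l=k$ when $E_k$ is an atom. The second equality is symmetric. Since $N^\bot E_k=0$ for $N\geq N_k$, we get $N^\bot E_kTN=0$ for all $N$ and $k$. So $T\in A$.

\emph{The estimate.} The operator $I+T+T^*-h$ is block diagonal. Its $k$th block is $E_k+E_khE_k$ if $E_k$ is an atom and $E_k-E_khE_k$ otherwise, so it is positive. In other words,
\begin{equation}\label{ineq} (I+T)^*(I+T)\geq T^*T+mP.
\end{equation}
If $(I+T)\xi=0$, then $T\xi=0$ by (\ref{ineq}), and so $\xi=0$. As $T$ has finite rank, $I+T$ is therefore invertible, and its inverse $R$ is a polynomial in $T$. In particular $R\in A$. Put
$$c=TR=RT=I-R.$$
Multiplying (\ref{ineq}) by $R^*$ on the left and by $R$ on the right gives $I\geq c^*c+mR^*PR$. Hence $\|c\|\leq 1$ and $\|P(I-c)\|\leq m^{-1/2}$.

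\emph{The factorization.} For each $k$ choose a unit vector $\omega_k$ in the range of the nonzero projection $\theta(N_k)-\theta(N_{k-1})$, and an orthonormal basis $(e_{k,i})_i$ of the finite dimensional space $E_kP(H_1)$. Let $w$ be the column with entries $w_{k,i}=\omega_k\otimes e_{k,i}^*$. Then $w^*w$ is the projection onto $\bigoplus_kE_kP(H_1)$. This space contains the range of $T$, and so that of $c$. Therefore
$$y=cw^*=R(Tw^*),\qquad x=wc=(wT)R$$
are contractions with finite rank entries, and $yx=c^2$.

As $R\in A$, it remains to check that $w_{k,i}T\in X$ and $Tw_{k,i}^*\in Y$. Let $N\in\cl N_1$ and note that $w_{k,i}=w_{k,i}E_k$. The operator $\theta(N)^\bot w_{k,i}TN$ vanishes for $N<N_k$ by (\ref{tri}), and for $N\geq N_k$ because $\theta(N)^\bot\omega_k=0$. The operator $N^\bot Tw_{k,i}^*\theta(N)$ vanishes for $N>N_{k-1}$ by (\ref{tri}), and for $N\leq N_{k-1}$ because $\theta(N)\omega_k=0$. $\qquad \Box$

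\begin{theorem}\label{density} There are nets $(y_\lambda)$ of finite contractive rows over $Y_0$ and $(x_\lambda)$ of finite contractive columns over $X_0$ such that the operators $f_\lambda=y_\lambda x_\lambda\in A_0$ satisfy $f_\lambda\rightarrow I$ and $f_\lambda^*\rightarrow I$ in SOT.
\end{theorem}
\textbf{Proof} Order the pairs $\lambda=(P,m)$ coordinatewise and take $c_\lambda, y_\lambda, x_\lambda$ from Lemma \ref{key}. Since $\|(I-c_\lambda^*)P\|\leq m^{-1/2}$, the contractions $c_\lambda^*$ tend to $I$ in SOT, and so do their squares $f_\lambda^*$. Finally
$$\|\xi-f_\lambda\xi\|^2\leq 2\,\mathrm{Re}\langle \xi,\xi-f_\lambda^*\xi\rangle\rightarrow 0\qquad (\xi\in H_1).\qquad \Box$$

\begin{remark}{\em Each $f_\lambda$ has finite rank and $af_\lambda\rightarrow a$ in SOT for $a\in A$, so we have also proved the Erdos density theorem. The classical shifts are a special case of our formula. Suppose that $\cl N_1$ has no atoms, $P=\xi\otimes\xi^*$, and the partition is chosen with $\|E_k\xi\|^2=1/m$. For the unit vectors $e_k=\sqrt m\,E_k\xi$ we get $T=\sum_{j<k}e_j\otimes e_k^*$ and $c=\sum_{k=2}^m e_{k-1}\otimes e_k^*$.}
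\end{remark}

\section{Morita equivalence and nest isomorphisms}

We treat two cases together. In the \textbf{norm case} $C=A_0$, $D=B_0$, and topological terms refer to the norm. In the \textbf{dual case} $C=A$, $D=B$, and they refer to the $w^*$ topology.

A net $(f_\lambda)$ as in Theorem \ref{density} tends to $I$ in the $w^*$ topology. Also $sf_\lambda\rightarrow s$ and $f_\lambda s^*\rightarrow s^*$ in norm for every compact operator $s$ with domain $H_1$. So in both cases
\begin{equation}\label{ai} af_\lambda\rightarrow a,\qquad f_\lambda a\rightarrow a\qquad (a\in C).
\end{equation}
Applying Theorem \ref{density} to the identity maps of the two nests, we see that $C$ and $D$ contain such nets whether or not $\cl N_1$ and $\cl N_2$ are isomorphic.

\begin{theorem}\label{tensor} Let $\theta, X, Y$ be as in section 2. Operator multiplication induces isomorphisms $Y_0\otimes^h_{B_0}X_0\cong A_0$ of operator bimodules and $Y\otimes^{\sigma h}_BX\cong A$ of dual operator bimodules.
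\end{theorem}
\textbf{Proof} Let $Z$ be the first tensor product in the norm case and the second in the dual case. Multiplication induces a continuous, completely contractive $C$-bimodule map $\pi:Z\rightarrow C$. Let $y_i^\lambda, x_i^\lambda$ be the entries of $y_\lambda, x_\lambda$, and put $z_\lambda=\sum_iy_i^\lambda\otimes x_i^\lambda\in Z$. Then $\|z_\lambda\|\leq 1$ and $\pi(z_\lambda)=f_\lambda$. If $z=y\otimes x$ is an elementary tensor, then $xy_i^\lambda\in B_0$, so
$$\pi(z)z_\lambda=\sum_i yxy_i^\lambda\otimes x_i^\lambda=\sum_i y\otimes xy_i^\lambda x_i^\lambda=zf_\lambda.$$
By linearity and continuity, $\pi(z)z_\lambda=zf_\lambda$ for all $z\in Z$.

Moreover $zf_\lambda\rightarrow z$. In the norm case this holds on elementary tensors, and extends to $Z$ because $\|f_\lambda\|\leq 1$. In the dual case it follows from the separate continuity of the module action. For $(z_{ij})\in M_n(Z)$, lower semicontinuity of the norm now gives
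$$\|(z_{ij})\|\leq \sup_\lambda\|(z_{ij}f_\lambda)\|=\sup_\lambda\|(\pi(z_{ij})z_\lambda)\|\leq \|(\pi(z_{ij}))\|.$$
Thus $\pi$ is a complete isometry. It is then a homeomorphism onto a closed subspace; in the dual case this is the Krein--Smulian theorem \cite[A.2.5]{bm}. Its range contains $\pi(az_\lambda)=af_\lambda$ for every $a\in C$, so $\pi$ is onto by (\ref{ai}). $\qquad \Box$

\bigskip

We turn to the converse. From now on \textbf{ideal} means closed two-sided ideal. The \textbf{right annihilator} of an ideal $J$ of $C$ is $\{a\in C: Ja=0\}$. It is the largest ideal $J'$ with $JJ'=0$.

\begin{lemma}\label{ann} The map $N\mapsto NC$ is an order isomorphism from $\cl N_1$ onto the set of right annihilators of ideals of $C$. The same holds for $\cl N_2$ and $D$.
\end{lemma}
\textbf{Proof} The common kernel of the operators in an ideal $J$ is invariant under $C$. It is then invariant under $A$, since each $a\in A$ is the SOT limit of $af_\lambda\in C$. So it is the range of some $N\in \cl N_1$, and the right annihilator of $J$ is $\{a\in C: a=Na\}=NC$. Every $N$ arises in this way: the ideal $\{a\in C: aN=0\}$ contains all $f_\lambda N^\bot$, so its common kernel is $N(H_1)$. Finally $NC\subset N'C$ if and only if $N\leq N'$, because $Nf_\lambda\rightarrow N$ in SOT. $\qquad \Box$

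\begin{lemma}\label{ideals} Suppose that $C, D$ are strongly Morita equivalent (norm case) or weakly$-*$ Morita equivalent (dual case). Then there is an order isomorphism $\Phi$ from the ideals of $C$ onto the ideals of $D$ such that $JJ'=0$ if and only if $\Phi(J)\Phi(J')=0$.
\end{lemma}
\textbf{Proof} Take $U, V$ as in Definition \ref{morita}, and write $(v,u)\in C$ and $[u,v]\in D$ for the images of $v\otimes u$ and $u\otimes v$. In this proof, a product or pairing of sets denotes the closed linear span. Thus $(V,U)=C$ and $[U,V]=D$, and $CJ=JC=J$ for each ideal $J$ by (\ref{ai}). We claim that
\begin{equation}\label{assoc} V[u,V]=(V,u)V\qquad (u\in U).
\end{equation}
This is immediate under the customary requirement $v[u,v']=(v,u)v'$, but it also follows from Definition \ref{morita} alone. For fixed $v'$, the universal property of the tensor product gives a continuous left $C$-module map $L:C\rightarrow V$ with $L((v,u))=v[u,v']$. Since $L(a)=\lim aL(f_\lambda)\in aV$, we get $v[u,v']\in (v,u)V$. Likewise, for fixed $v$, the right $D$-module map $D\rightarrow V$ sending $[u,v']$ to $(v,u)v'$ shows that $(v,u)v'\in V[u,v']$. This proves (\ref{assoc}).

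For ideals $J\subset C$ and $K\subset D$ define the ideals $\Phi(J)=[UJ,V]$ and $\Psi(K)=(VK,U)$. Both maps preserve inclusion. By (\ref{assoc}) we have $V\Phi(J)=(V,UJ)V=JV$. Hence
$$\Psi(\Phi(J))=(JV,U)=J,\qquad \Phi(J)\Phi(J')=[UJ,J'V]=\Phi(JJ').$$
By symmetry $\Phi(\Psi(K))=K$. So $\Phi$ is an order isomorphism which preserves products, and $\Phi(0)=0$. $\qquad \Box$

\bigskip

The theorem of Eleftherakis now follows in full.

\begin{theorem}\label{main} A. For nests $\cl N_1, \cl N_2$ with nest algebras $A, B$, these conditions are equivalent:

(i) There is a nest isomorphism from $\cl N_1$ onto $\cl N_2$.

(ii) $A_0$ is strongly Morita equivalent to $B_0$.

(iii) $A$ is weakly$-*$ Morita equivalent to $B$.

B. For every nest isomorphism $\theta:\cl N_1\rightarrow \cl N_2$, the spaces $X=\Op{\theta}$ and $Y=\Op{\theta^{-1}}$ satisfy:

(i) $A_0\cong Y_0\otimes^h_{B_0}X_0$ and $B_0\cong X_0\otimes^h_{A_0}Y_0$ as operator bimodules;

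(ii) $A\cong Y\otimes^{\sigma h}_BX$ and $B\cong X\otimes^{\sigma h}_AY$ as dual operator bimodules.
\end{theorem}
\textbf{Proof} Part B is Theorem \ref{tensor} applied to $\theta$ and to $\theta^{-1}$. It shows that, in part A, (i) implies (ii) and (iii).

If (ii) or (iii) holds, the order isomorphism $\Phi$ of Lemma \ref{ideals} carries the right annihilator of each ideal $J$ to that of $\Phi(J)$. So the ordered sets of right annihilators in $C$ and in $D$ are isomorphic. By Lemma \ref{ann}, so are $\cl N_1$ and $\cl N_2$. $\qquad \Box$

\end{document}
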